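\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[arrow,matrix]{xy}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\kk}{\mathfrak k}
\newcommand{\NN}{\mathcal N}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\baut}{\widetilde{\operatorname{aut}}}
\newcommand{\bdiff}{\widetilde{\operatorname{Diff}}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\interior}{\operatorname{int}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{THMA}{Theorem A}
\newtheorem*{THMB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title[Rational homological stability via Postnikov towers]
{Rational Homological Stability for Automorphisms of Manifolds via Postnikov Towers}
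\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Grey's rational homological stability theorems for
the homotopy automorphisms and the block diffeomorphisms of connected sums of
products of spheres. The proof is an induction along Postnikov towers. It uses
the rational homotopy groups of the spaces involved, but no algebraic model
for their homotopy types.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a compact smooth manifold $N$, let $\aut_\partial(N)$ be the topological
monoid of homotopy equivalences $N\to N$ that restrict to the identity of
$\partial N$. Let $\bdiff_\partial(N)$ be the block diffeomorphism group. Its
$k$-simplices are the face preserving diffeomorphisms of $\Delta^k\times N$
that are the identity near $\Delta^k\times\partial N$.

Fix $n$, and call a pair of integers $(p,q)$ \emph{admissible} if $p+q=n$ and
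$3\leq p\leq q<2p-1$. Given a finite family $(p_i,q_i)_{i\in I}$ of admissible
pairs and one further admissible pair $(p,q)$, put
\[
N=\Big(\mathop{\#}_{i\in I}S^{p_i}\times S^{q_i}\Big)\smallsetminus\interior(D^n),
\qquad W=(S^p\times S^q)\smallsetminus\interior(D^n).
\]
Let $N'=N\natural W$ be the boundary connected sum, and let $g$ be the number
of $i\in I$ with $p_i=p$. We choose the basepoint on the rim of the disk along
which $N$ and $W$ are glued, so that it lies on the boundary of all three
manifolds. An automorphism of $N$ extends to $N'$ by the identity on $W$, and
this defines the \emph{stabilization maps}. (Gluing on $S^p\times S^q$ minus
two disks, as in \cite{Grey}, amounts to first adding a collar to $N$, and
gives the same maps up to equivalence.) We prove the following two theorems.

\begin{THMA}
The stabilization map
\[
H_i(B\aut_\partial(N);\Q)\to H_i(B\aut_\partial(N');\Q)
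\]
is bijective for $g>2i+2$ and surjective for $g\geq 2i+1$ if $2p\neq n$. It is
bijective for $g>2i+4$ and surjective for $g\geq 2i+3$ if $2p=n$.
\end{THMA}

\begin{THMB}
The stabilization map
\[
H_i(B\bdiff_\partial(N);\Q)\to H_i(B\bdiff_\partial(N');\Q)
\]
is bijective, respectively surjective, in the ranges of Theorem A.
\end{THMB}

These are the main theorems of Grey \cite{Grey}, except that surjectivity
starts one step earlier here. Grey's proof extends that of Berglund and Madsen
\cite{BM13,BM20} for sums of copies of $S^d\times S^d$. Better ranges are known
when all summands are equal: see Krannich \cite{Krannich} for $p=q$, and Stoll
\cite{Stoll} for homotopy automorphisms when $p<q$. The proofs in
\cite{BM20,Grey,Krannich,Stoll} all pass through a dg Lie model and its
Chevalley--Eilenberg complex, and all use vanishing theorems for the cohomology
of arithmetic groups. Equivariant Lie models are developed further in
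\cite{BS}.

Our method is instead the one that Miller, Patzt and Petersen
\cite[proof of Theorem 1.6]{MPP} apply to the based homotopy automorphisms of a
wedge of spheres; compare also Dwyer \cite[Section 4]{Dwyer}. The descriptions
of the mapping class groups and homotopy groups that we feed into it are due to
Berglund--Madsen and Grey. We prove what we need of them from classical
results. Our contribution is to show that this information already implies both
theorems.

\subsection*{Outline of the argument}

Let $\Gamma$ be the image of $\pi_0\aut_\partial(N)$ in the automorphism group
of $H=\tilde H_*(N;\Q)$. As in \cite{Grey}, the starting point is the stability
of the homology of $\Gamma$ with coefficients in tensor powers of $H$, which
goes back to van der Kallen and Charney. In Sections \ref{sec:weight} and
\ref{sec:groups} we express it in terms of a \emph{weight} of the coefficients,
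normalized so that one unit of weight costs as much as one homological degree.
Section \ref{sec:mcg} identifies $\Gamma$, and Section \ref{sec:homotopy} shows
that $\pi_m(B\aut_\partial(N))\otimes\Q$ has weight at most $m$ for $m\geq2$.

The main step is Proposition \ref{prop:tower}. If $\pi\otimes\Q$ has weight at
most $m$, then $H_t(K(\pi,m);\Q)$ has weight at most $t$. Hence stability with
coefficients of all weights passes from the base to the total space of a
fibration with fiber $K(\pi,m)$, whatever its $k$-invariant is. Climbing the
Postnikov tower of $B\aut_\partial(N)\to B\Gamma$ proves Theorem A. Climbing a
second tower, whose homotopy groups are given by the surgery exact sequence,
proves Theorem B.

In particular, we never form the homology of the universal cover of
$B\aut_\partial(N)$. That homology is the source of most of the work in
\cite{BM20,Grey}: the differential computing it involves the intersection form,
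so the twisted stability theorems apply directly only to the chains. We thus do
without coformality, Schur multifunctors, hyperhomology, and the semisimplicity
of finite dimensional representations of $\Gamma$. The last property can in
fact fail, because $\Gamma$ may have a factor $SL_2(\Z)$ or $GL_2(\Z)$, and
$H^1(SL_2(\Z);\Sym^2\Q^2)\neq0$.

\section{Coefficients of bounded weight}\label{sec:weight}

Let $\Gamma\to\Gamma'$ be a group homomorphism. A \emph{coefficient pair} $M$
consists of a $\Q[\Gamma]$-module $M$, a $\Q[\Gamma']$-module $M'$ and a
$\Gamma$-equivariant linear map $M\to M'$. Morphisms are commutative squares of
equivariant maps. Direct sums, tensor products, and symmetric and exterior
powers are formed on both terms. Fix a coefficient pair $H$.

\begin{defi}
Let $w\geq0$ be an integer. A coefficient pair has \emph{weight $\leq w$} if it
is a direct summand of a finite direct sum of pairs $H^{\otimes k}$ with
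$0\leq k\leq 3w/2$.
\end{defi}

\begin{lem}\label{lem:weight}
If $M_1$ and $M_2$ have weights $\leq w_1$ and $\leq w_2$, then
$M_1\otimes M_2$ has weight $\leq w_1+w_2$. If $M$ has weight $\leq w$, then
$\Sym^jM$ and $\Lambda^jM$ have weight $\leq jw$.
\end{lem}

\begin{proof}
The first claim is immediate from the definition. The second follows because,
over $\Q$, both powers are natural summands of $M^{\otimes j}$.
\end{proof}

We need one more natural summand. For a positively graded rational vector space
$V$, let $\LL(V)=\bigoplus_{r\geq1}\LL^r(V)$ be the free graded Lie algebra. We
view it inside the tensor algebra $T(V)$, so that
$\LL^r(V)\subset V^{\otimes r}$ is spanned by the iterated graded commutators
$[\cdots[v_1,v_2],\dots,v_r]$. For $r\geq2$ the bracket
$\LL^{r-1}(V)\otimes V\to\LL^r(V)$ is therefore onto. Let
$\kk^r(V)\subset V^{\otimes r}$ be its kernel.

\begin{lem}\label{lem:kernel}
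The graded vector space $\kk^r(V)$ is a direct summand of $V^{\otimes r}$,
naturally in $V$.
\end{lem}

\begin{proof}
Let $\Sigma_r$ act on $V^{\otimes r}$ from the left, with Koszul signs. There
are elements $\rho,\tau\in\Q[\Sigma_r]$, independent of $V$, which send
$v_1\otimes\dots\otimes v_r$ to
\[
[\cdots[v_1,v_2],\dots,v_{r-1}]\otimes v_r
\qquad\text{and}\qquad
[v_1\otimes\dots\otimes v_{r-1},v_r]
\]
respectively. Thus $\kk^r(V)=\im\rho\cap\ker\tau$. By Maschke's theorem every
one-sided ideal of $\Q[\Sigma_r]$ is generated by an idempotent. Let
$\varepsilon_1$ be an idempotent generator of the right ideal generated by
$\rho$, so that $\im\rho=\ker(1-\varepsilon_1)$. Let $\varepsilon_2$ be an
idempotent generator of the left ideal generated by $1-\varepsilon_1$ and
$\tau$. Then $\kk^r(V)=\ker\varepsilon_2$.
\end{proof}

\section{Twisted stability for linear and unitary groups}\label{sec:groups}

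The manifold $N$ is homotopy equivalent to the wedge of the evident spheres
$\alpha_i\colon S^{p_i}\to N$ and $\beta_i\colon S^{q_i}\to N$. The inclusion
of its boundary is the sum of Whitehead products
\begin{equation}\label{eq:boundary}
\iota=\sum_{i\in I}\pm[\alpha_i,\beta_i]\in\pi_{n-1}(N).
\end{equation}
The homology classes $a_i,b_i$ of these spheres are a basis of
$\tilde H_*(N;\Z)$. The intersection form is given by
$\langle a_i,b_j\rangle=\delta_{ij}$ and
$\langle a_i,a_j\rangle=\langle b_i,b_j\rangle=0$. If $n=2d$, define
\[
\mu\colon H_d(N;\Z)\to\Z,\qquad
\mu\Big(\sum_{p_i=d}(x_ia_i+y_ib_i)\Big)=\sum_{p_i=d}x_iy_i .
\]
Let $\Gamma$ be the group of graded automorphisms of $\tilde H_*(N;\Z)$ that
preserve the intersection form and, if $n=2d$ with $d$ odd and $d\neq3,7$, also
preserve $\mu$ modulo~$2$. Define $\Gamma'$ in the same way for $N'$, and let
$\Gamma\to\Gamma'$ be extension by the identity. From now on weights refer to
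the coefficient pair
\[
H=\big(\tilde H_*(N;\Q)\to\tilde H_*(N';\Q)\big).
\]

Let $g_d$ be the number of $i$ with $p_i=d$, so that $g=g_p$. Then
$\Gamma=\prod_{d\leq n/2}G^d_{g_d}$, where the factor with index $d$ acts on
the homology in degrees $d$ and $n-d$ and is as follows.
\begin{enumerate}
\item If $2d<n$, then $G^d_g=GL_g(\Z)$, acting on $\Z^g\oplus(\Z^g)^*$.
\item If $2d=n$, then $G^d_g$ is $O_{g,g}(\Z)$ for $d$ even, $Sp_{2g}(\Z)$ for
$d=3,7$, and the stabilizer of $\mu\bmod 2$ in $Sp_{2g}(\Z)$ otherwise. These
are the hyperbolic unitary groups $U^\epsilon_g(\Z,\Lambda)$ with
$(\epsilon,\Lambda)=(1,0)$, $(-1,\Z)$ and $(-1,2\Z)$.
\end{enumerate}
Write $G_g=G^p_g$, and let $P_g=\Q^{2g}$ be the rationalization of its defining
representation. Put $e=1$ if $2p\neq n$ and $e=3$ if $2p=n$. The following
known result is the only stability theorem that we quote.

\begin{thm}\label{thm:classical}
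The map
$H_s(G_g;P_g^{\otimes k})\to H_s(G_{g+1};P_{g+1}^{\otimes k})$
is surjective for $g\geq 2s+k+e+1$ and bijective for $g\geq 2s+k+e+3$. For
$k=0$ it is surjective for $g\geq 2s+e$ and bijective for $g\geq 2s+e+2$.
\end{thm}

Theorems of this kind are due to Dwyer \cite{Dwyer}, van der Kallen \cite{vdK}
and Charney \cite{Charney}. Here are sources for the constants. The
$P_g^{\otimes k}$ form a split coefficient system of degree $k$ in the sense of
\cite{RWW}, because $(\Q^2\oplus P_g)^{\otimes k}$ is naturally the direct sum
of $P_g^{\otimes k}$ and lower tensor powers. For such a system, stabilization
is surjective for $g\geq 2s+k+u$ and bijective for $g\geq 2s+k+u+2$, where $u$
is as follows.
\begin{enumerate}
\item For $GL_g(\Z)$ one can take $u=\operatorname{sr}(\Z)=2$; see
\cite[Theorem 2.9]{Friedrich}. The claim for $k=0$ follows from the theorem of
Maazen and van der Kallen \cite{Maazen,vdK} that
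$H_s(GL_{g+1}(\Z),GL_g(\Z))=0$ for $g\geq 2s$.
\item For the unitary groups one can take
$u=\operatorname{usr}(\Z)+1\leq3$; see
\cite[Theorems H and 4.20, Section 5.4]{RWW}. This gives both
claims.\footnote{The unitary stable rank is defined in \cite[Section 6]{MvdK}.
The bound $\operatorname{usr}(\Z)\leq2$ asks that the elementary unitary group
be transitive on unimodular vectors $(x,y)\in\Z^3\oplus\Z^3$ with given
$x\cdot y$ modulo $\Lambda$. To see this, use $SL_3(\Z)$ to arrange
$x=(x_1,0,0)$ and $y=(y_1,y_2,0)$. Adding $x_1$ to $y_3$ makes $y$ unimodular,
so we may assume $y=(1,0,0)$. Elementary moves now clear $x_2$ and $x_3$, and
change $x_1$ by any element of $\Lambda$.}
\end{enumerate}

By a \emph{map over $\Gamma\to\Gamma'$} we mean a based map $X\to X'$ of
connected spaces together with homomorphisms $\pi_1X\to\Gamma$ and
$\pi_1X'\to\Gamma'$ making the evident square commute. Coefficient pairs then
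give local systems on $X$ and $X'$. Put
\[
c=\lfloor (g-e)/2\rfloor .
\]

\begin{defi}
A map $X\to X'$ over $\Gamma\to\Gamma'$ is \emph{stable} if, for every $w\geq0$
and every coefficient pair $M$ of weight $\leq w$, the map
$H_s(X;M)\to H_s(X';M')$ is bijective for $s+w<c$ and surjective for $s+w=c$.
\end{defi}

\begin{prop}\label{prop:base}
The map $B\Gamma\to B\Gamma'$ is stable.
\end{prop}

\begin{proof}
It suffices to treat $M=H^{\otimes k}$ with $k\leq 3w/2$. Write
$\Gamma=G_g\times C$ and $H=P_g\oplus R$, where $C$ and $R$ collect the
contributions of the $i$ with $p_i\neq p$. They are unchanged by stabilization.
By the K\"unneth theorem, $H_s(\Gamma;H^{\otimes k})$ is a direct sum of terms
\[
H_t(G_g;P_g^{\otimes j})\otimes H_{s-t}(C;R^{\otimes(k-j)}),
\qquad t\leq s,\quad j\leq k,
\]
compatibly with stabilization. If $s+w\leq c$, then $g\geq 2t+2w+e$. If
$s+w<c$, then $g\geq 2t+2w+e+2$. Since either $j=w=0$ or $j+1\leq 2w$, Theorem
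\ref{thm:classical} shows that stabilization is surjective on each term in the
first case and bijective in the second.
\end{proof}

\section{On the action of mapping classes on homology}\label{sec:mcg}

\begin{prop}\label{prop:image}
Every $f\in\aut_\partial(N)$ acts on $\tilde H_*(N;\Z)$ by an element of
$\Gamma$. Every element of $\Gamma$ is induced by a diffeomorphism that is the
identity near $\partial N$.
\end{prop}

\begin{proof}
The map $f$ fixes the fundamental class of $(N,\partial N)$, so it preserves
the intersection form. Suppose that $n=2d$ with $d$ odd and $d\neq3,7$. The
Whitehead square $[\id,\id]\in\pi_{2d-1}(S^d)$ then has order two \cite{Adams}.
Let $x\in H_d(N;\Z)$. As $N$ is a wedge of spheres, some based map
$u\colon N\to S^d$ induces $\langle x,-\rangle$ on $H_d$. For any such $u$ we
have $u\alpha_i=0$ when $p_i<d$, so \eqref{eq:boundary} gives
$u\iota=\mu(x)[\id,\id]$. Now $uf$ is such a map for $f_*^{-1}x$, and
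$uf\iota=u\iota$. Hence $f_*$ preserves $\mu$ modulo $2$.

For the second claim we realize one factor $G^d_{g_d}$ at a time, since $N$ is
the boundary connected sum of the corresponding pieces. An orientation
preserving diffeomorphism of a closed connected manifold is isotopic to one
that is the identity near a given disk. So it is enough to realize $G^d_{g_d}$
by orientation preserving diffeomorphisms of $\#_{g_d}(S^d\times S^{n-d})$.

If $2d=n$, Kreck \cite[Theorem 2]{Kreck} realizes every automorphism of $H_d$
that preserves the intersection form and the function $H_d\to\pi_{d-1}SO(d)$
given by normal bundles of embedded spheres. Here that function is
$x\mapsto\mu(x)[TS^d]$. It is preserved by $G^d_{g_d}$, since
$2\mu(x)=\langle x,x\rangle$ for even $d$, while $2[TS^d]=0$ for odd $d$ and
$[TS^d]=0$ for $d=3,7$.

If $2d<n$, the manifold bounds the handlebody
$\natural_{g_d}(S^d\times D^{n-d+1})$, and the inclusion is an isomorphism on
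$H_d$. Every automorphism of $H_d$ is induced by a diffeomorphism of the
handlebody \cite[Lemma 17]{Wall63}. After composing, if necessary, with the
reflection in one coordinate of the disk factors, it preserves the orientation.
Its restriction to the boundary then acts on $H_{n-d}$ by the dual
automorphism.
\end{proof}

\section{On the homotopy groups of homotopy automorphisms}\label{sec:homotopy}

Let $V\subset\pi_*(\Omega N)\otimes\Q$ be spanned by the adjoints of the
$\alpha_i$ and $\beta_i$. Since $N$ is a simply connected wedge of spheres, the
theorems of Bott--Samelson \cite{BottSamelson} and Milnor--Moore \cite{MM}
identify the Hurewicz map of $\Omega N$ with the inclusion
\[
\LL:=\pi_*(\Omega N)\otimes\Q=\LL(V)\subset T(V)=H_*(\Omega N;\Q).
\]
An admissible pair satisfies $(n+2)/3\leq p\leq q\leq(2n-2)/3$. Hence
\begin{equation}\label{eq:degrees}
V_j\neq0\quad\text{only if}\quad \frac{n-1}3\leq j<\frac{2(n-1)}3 .
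\end{equation}
All brackets therefore have degree at least $2(n-1)/3$, and $V$ is exactly the
part of $\LL$ below that degree. So $V$ is preserved by based self-maps, and
the Hurewicz map of $N$ identifies it naturally with $H$, shifted down by one.
For $N'$ we have $V'=V\oplus V_W$, where $V_W$ is the corresponding space for
$W$.

Let $\aut_*(N)$ be the monoid of based homotopy equivalences, and let $k\geq1$.
Precomposition with a based map $x\colon S^d\to N$ sends a class
$\theta\in\pi_k(\aut_*(N),\id)$ to a class
\[
\theta(x)\in\pi_k(\Omega^dN,x)\cong\pi_{k+d}(N),
\]
where the isomorphism is translation to the trivial component. Let
$\Der_k(\LL)$ be the space of derivations of degree $k$. The next lemma is well
known (compare \cite{LS}).

\begin{lem}\label{lem:der}
There is an isomorphism $\pi_k(\aut_*(N))\otimes\Q\to\Der_k(\LL)$,
$\theta\mapsto D_\theta$, such that $D_\theta(x)=\theta(x)$ in $\LL$ for all
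$x\in\pi_d(N)$, $d\geq2$. It takes conjugation by $f\in\aut_*(N)$ to
conjugation by $f_*$.
\end{lem}

\begin{proof}
A representative of $\theta$ gives a map
$\Theta\colon S^k\times\Omega N\to\Omega N$. Define
$D_\theta(z)=\Theta_*([S^k]\times z)$ for $z\in H_*(\Omega N;\Q)$. This is
compatible with conjugation. Each $\Theta(s,-)$ preserves the loop product and
$[S^k]$ is primitive, so $D_\theta$ is a derivation of the Pontryagin algebra.

View $x$ as a map $S^{d-1}\to\Omega N$. By the definition of $\theta(x)$, the
map $\Theta\circ(\id\times x)$ is homotopic to the loop product of
\[
S^k\times S^{d-1}\to S^{k+d-1}\xrightarrow{\theta(x)}\Omega N
\qquad\text{and}\qquad
S^k\times S^{d-1}\to S^{d-1}\xrightarrow{x}\Omega N .
\]
The first map kills homology in degrees strictly between $0$ and $k+d-1$, and
the second kills the fundamental class. Evaluating the product on the
fundamental class thus gives $D_\theta(x)=\theta(x)$. In particular $D_\theta$
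preserves $\LL$.

As $N$ is a wedge of spheres,
$\theta\mapsto(\theta(\alpha_i),\theta(\beta_i))_i$ is an isomorphism from
$\pi_k(\aut_*(N))$ to $\prod_i\pi_{k+p_i}(N)\times\pi_{k+q_i}(N)$. Derivations
of $\LL$ are freely determined by their values on the same generators, so the
lemma follows.
\end{proof}

\begin{prop}\label{prop:homotopy}
\mbox{}
\begin{enumerate}
\item The homomorphism $\pi_0\aut_\partial(N)\to\Gamma$ has finite kernel.
\item For $m\geq2$ the fundamental group acts on
$\pi_m(B\aut_\partial(N))\otimes\Q$ through $\Gamma$, and the coefficient pair
\[
\pi_m(B\aut_\partial(N))\otimes\Q\to\pi_m(B\aut_\partial(N'))\otimes\Q
\]
has weight $\leq m$.
\end{enumerate}
\end{prop}

\begin{proof}
Restriction to the boundary gives a fibration
\begin{equation}\label{eq:fibration}
\aut_\partial(N)\to\aut_*(N)\to\Omega^{n-1}N ,
\end{equation}
with the fiber taken over $\iota$. Let $\omega\in\LL_{n-2}$ be the class of
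$\iota$. By Lemma \ref{lem:der}, the second map induces $D\mapsto D(\omega)$ on
$\pi_k\otimes\Q$ for $k\geq1$. By \eqref{eq:boundary},
$\omega=\sum_i\pm[a_i,b_i]$ is a nondegenerate tensor in $V\otimes V$, so
\[
\Phi\colon\Der_k(\LL)\to(\LL\otimes V)_{k+n-2},\qquad
\Phi(D)=(D\otimes\id)(\omega),
\]
is an isomorphism. For homogeneous $a,b\in V$ we have
$[a,b]=a\otimes b-(-1)^{|a||b|}b\otimes a$ and
\[
[Da,b]-(-1)^{|a||b|}[Db,a]=[Da,b]+(-1)^{k|a|}[a,Db]=D[a,b].
\]
Thus $\Phi$ turns $D\mapsto D(\omega)$ into the bracket
$(\LL\otimes V)_{k+n-2}\to\LL_{k+n-2}$. This map is onto for all $k\geq1$,
since $V_{k+n-2}=0$ by \eqref{eq:degrees}.

(1) Taking $k=1$, we see that the finitely generated abelian group
$\operatorname{coker}(\pi_1\aut_*(N)\to\pi_n(N))$ is finite. So
$\pi_0\aut_\partial(N)\to\pi_0\aut_*(N)$ has finite kernel. A based self-map
$f$ is determined up to homotopy by the classes $f\alpha_i$ and $f\beta_i$. In
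their degrees the Hurewicz map of $N$ is rationally injective, by
\eqref{eq:degrees}, and hence has finite kernel. So only finitely many elements
of $\pi_0\aut_*(N)$ act trivially on homology.

(2) The long exact sequence of \eqref{eq:fibration} now shows that
$\theta\mapsto\Phi(D_\theta)$ is an isomorphism
\begin{equation}\label{eq:pi}
\pi_m(B\aut_\partial(N))\otimes\Q=\pi_{m-1}(\aut_\partial(N))\otimes\Q
\cong\bigoplus_{r\geq2}\kk^r(V)_{m+n-3}.
\end{equation}
An element $f\in\aut_\partial(N)$ acts on the left side by conjugation. Since
$f_*\omega=\omega$, we have $\Phi(f_*Df_*^{-1})=(f_*\otimes f_*)\Phi(D)$. So
$f$ acts on the right side through its action on $V$. If $\theta'$ is the
stabilization of $\theta$, then $D_{\theta'}$ agrees with $D_\theta$ on $V$ and
vanishes on $V_W$. The boundary class of $N'$ is $\omega+\omega_W$ with
$\omega_W\in V_W\otimes V_W$, so $\Phi(D_{\theta'})=\Phi(D_\theta)$. Hence
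stabilization is the map induced by $V\subset V'$.

By Lemma \ref{lem:kernel}, the $r$-th term of \eqref{eq:pi} is therefore a
summand of $H^{\otimes r}$ as a coefficient pair. By \eqref{eq:degrees} it
vanishes, for $N$ and for $N'$, unless $r(n-1)/3\leq m+n-3$. In that case
\[
r\leq 3+\frac{3(m-2)}{n-1}\leq\frac{3m}2 . \qedhere
\]
\end{proof}

\section{Homological stability}

\subsection{Stability along a Postnikov tower}

For a group $\pi$ put $\pi_\Q=\pi^{\mathrm{ab}}\otimes\Q$. If $\pi$ is abelian,
then $H_*(K(\pi,m);\Q)$ is, naturally in $\pi$, the free graded commutative
algebra on $\pi_\Q$ placed in degree $m$. For $m=1$ this remains true if $\pi$
has finite commutator subgroup, since $\pi\to\pi^{\mathrm{ab}}$ is then a
rational homology isomorphism. Recall also that in a fibration $F\to E\to B$
the group $\pi_1E$ acts on $\pi_mF$ for all $m\geq1$.

\begin{prop}\label{prop:tower}
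Consider a map of fibration sequences of connected based spaces
\[
\xymatrix@R=1.3pc{
F\ar[r]\ar[d]&E\ar[r]\ar[d]&B\ar[d]\\
F'\ar[r]&E'\ar[r]&B'}
\]
in which $B\to B'$ is a stable map over $\Gamma\to\Gamma'$. Assume that
\begin{enumerate}
\item $\pi_1F$ and $\pi_1F'$ have finite commutator subgroups;
\item for each $m\geq1$, the groups $\pi_1E$ and $\pi_1E'$ act on $(\pi_mF)_\Q$
and $(\pi_mF')_\Q$ through $\Gamma$ and $\Gamma'$, and the coefficient pair
$(\pi_mF)_\Q\to(\pi_mF')_\Q$ has weight $\leq m$.
\end{enumerate}
Then $E\to E'$ is stable.
\end{prop}

\begin{proof}
Take the functorial Moore--Postnikov tower
$E\to\dots\to E_2\to E_1\to E_0\simeq B$, and likewise for $E'\to B'$. The map
$E\to E_m$ is $(m+1)$-connected, so it suffices to prove that every
$E_m\to E'_m$ is stable. We use induction on $m$, the case $m=0$ being the
hypothesis.

The fiber of $E_m\to E_{m-1}$ is $K=K(\pi_mF,m)$. The monodromy on its
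homology, pulled back along the surjection $\pi_1E\to\pi_1E_{m-1}$, is induced
by the action of $\pi_1E$ on $\pi_mF$. So the coefficient pair
$H_t(K;\Q)\to H_t(K';\Q)$ is zero unless $t=jm$, and is then the $j$-th
symmetric or exterior power of the pair in (2). By Lemma \ref{lem:weight} it
has weight $\leq t$.

Let $M$ have weight $\leq w$, and map the Serre spectral sequence
\[
E^2_{s,t}=H_s\big(E_{m-1};H_t(K;\Q)\otimes M\big)\Rightarrow H_{s+t}(E_m;M)
\]
to its primed counterpart. The coefficients in row $t$ have weight $\leq t+w$.
By induction, the map of $E^2$-pages is bijective in total degrees $s+t<c-w$
and surjective in total degree $c-w$. Differentials lower the total degree by
one, so this property passes from each page to the next, and then to the
abutment. Hence $E_m\to E'_m$ is stable.
\end{proof}

\subsection{The case of homotopy automorphisms}

The following statement includes the covering spaces needed for Theorem B.

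\begin{prop}\label{prop:aut}
Let $A\subset\aut_\partial(N)$ and $A'\subset\aut_\partial(N')$ be the unions
of the components belonging to subgroups of $\pi_0$ that surject onto $\Gamma$
and $\Gamma'$. If stabilization maps $A$ into $A'$, then $BA\to BA'$ is stable.
\end{prop}

\begin{proof}
The action on homology gives maps $BA\to B\Gamma$ and $BA'\to B\Gamma'$ that
commute with stabilization. Their homotopy fibers are connected and have the
same higher homotopy groups as $B\aut_\partial(N)$ and $B\aut_\partial(N')$. By
Proposition \ref{prop:homotopy}, their fundamental groups are finite and their
$m$-th rational homotopy groups form a pair of weight $\leq m$ for $m\geq2$.
Now apply Propositions \ref{prop:base} and \ref{prop:tower}.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition \ref{prop:image} we may take $A=\aut_\partial(N)$ and
$A'=\aut_\partial(N')$. The constant pair $\Q=H^{\otimes0}$ has weight
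$\leq0$. So stabilization is surjective on $H_i(-;\Q)$ for $i\leq c$, that is,
for $g\geq2i+e$. It is bijective for $i<c$, that is, for $g\geq2i+e+2$. With
$e=1$ for $2p\neq n$ and $e=3$ for $2p=n$, these are the stated ranges.
\end{proof}

\subsection{The case of block diffeomorphisms}

We identify $\aut_\partial(N)$ with the weakly equivalent monoid
$\baut_\partial(N)$ of block homotopy automorphisms, which contains
$\bdiff_\partial(N)$. This is compatible with stabilization. Let $A$ be the
union of the components that contain a diffeomorphism. Then the homotopy fiber
in
\begin{equation}\label{eq:block}
F\to B\bdiff_\partial(N)\to BA
\end{equation}
is connected. Define $A'$ and $F'$ in the same way for $N'$.

We recall the description of $\pi_mF$, $m\geq1$, given by surgery theory
\cite{Quinn}, \cite[Chapters 10 and 17A]{Wall99}; see also
\cite[Section 3]{BM13}. It applies because $N$ is simply connected and
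$n\geq6$. An element of $\pi_mF$ is represented by a homotopy self-equivalence
$h$ of $N\times D^m$ that is the identity on $\partial N\times D^m$ and a
diffeomorphism on the whole boundary. A diffeomorphism $\varphi$ of $N$ acts on
$h$ by conjugation with $\varphi\times\id$, and stabilization extends $h$ by
the identity of $W\times D^m$. By the $h$-cobordism theorem, $\pi_mF$ is the
smooth structure set of $N\times D^m$ relative to the boundary. So there is an
exact sequence of groups
\begin{equation}\label{eq:surgery}
\NN_{m+1}\xrightarrow{\sigma}L_{n+m+1}(\Z)\to\pi_mF
\xrightarrow{\eta}\NN_m\xrightarrow{\sigma}L_{n+m}(\Z),
\end{equation}
where $\NN_m=[\Sigma^m(N/\partial N),G/O]_*$ is abelian and the $L$-groups are
cyclic. The normal invariant $\eta$ is natural: it takes the action of
$\varphi$ to $(\varphi^{-1})^*$, and stabilization to pullback along the
collapse map $N'/\partial N'\to N/\partial N$.

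\begin{lem}\label{lem:surgery}
The group $\pi_1F$ has finite commutator subgroup. For $m\geq1$ there is an
isomorphism
\[
(\pi_mF)_\Q\cong\bigoplus_{d\equiv n+m\ (\mathrm{mod}\ 4)}\tilde H_d(N;\Q),
\]
compatible with diffeomorphisms and with stabilization.
\end{lem}

\begin{proof}
Rationally $G/O$ is $\prod_{j\geq1}K(\Q,4j)$. With Poincar\'e duality this
gives
\begin{equation}\label{eq:normal}
\NN_m\otimes\Q\cong\bigoplus_{j\geq1}H^{4j-m}(N,\partial N;\Q)
\cong\bigoplus_{d\equiv n+m\ (\mathrm{mod}\ 4)}H_d(N;\Q).
\end{equation}
Here $(\varphi^{-1})^*$ becomes $\varphi_*$, and pullback along the collapse
becomes the map induced by $N\subset N'$.

The part with $d=0$, which is zero unless $4$ divides $n+m$, is the isomorphic
image of $\pi_{n+m}(G/O)\otimes\Q$ under the collapse of $N$ onto an embedded
disk. On it, $\sigma$ is the surgery obstruction
$\pi_{n+m}(G/O)\to L_{n+m}(\Z)$ of a disk. This is a rational isomorphism
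because the groups of homotopy spheres are finite \cite{KM}.

It follows first that $\sigma$ has finite cokernel for all $m\geq1$. By
\eqref{eq:surgery}, $\eta$ then has finite kernel. This proves the first claim
and identifies $(\pi_mF)_\Q$ with $\ker(\sigma\otimes\Q)$. It follows secondly
that this kernel projects isomorphically onto the part of \eqref{eq:normal}
with $d>0$. The projection commutes with diffeomorphisms and with
stabilization.
\end{proof}

\begin{proof}[Proof of Theorem B]
The map $BA\to BA'$ is stable by Propositions \ref{prop:image} and
\ref{prop:aut}. By Lemma \ref{lem:surgery}, each pair
$(\pi_mF)_\Q\to(\pi_mF')_\Q$ is a summand of $H$, so it has weight
$\leq1\leq m$, and the fundamental groups of the fibers have finite commutator
subgroups. Proposition \ref{prop:tower}, applied to \eqref{eq:block}, shows
that $B\bdiff_\partial(N)\to B\bdiff_\partial(N')$ is stable. Taking constant
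coefficients gives the same ranges as in Theorem A.
\end{proof}

\end{document}
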